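\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{ex}{Example}[section]
\newtheorem*{condition}{Condition}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}

\title{Optimal Sobolev constants and concentration profiles\\ for general H\"ormander vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Chen and Li proved that, for homogeneous H\"ormander vector fields and $1<p<Q$, minimizing sequences for the critical Sobolev inequality are compact modulo symmetries. We remove the homogeneity assumption and include the endpoint $p=1$.

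At any point of any smooth H\"ormander system, and for all $1\le p<Q$, the optimal local Sobolev constant is the minimum of the optimal constants of an explicit family of polynomial models. After rescaling, every concentrating minimizing sequence subconverges strongly to an extremal of such a model. The models need not be homogeneous, and for every $p$ there are systems whose local constant is strictly smaller than that of the nilpotent approximation. We deduce the exact compactness threshold on closed manifolds.

For homogeneous systems we obtain two further results. Bounded isoperimetric sets exist, and for $p=2$ the Sobolev deficit controls a power of the distance to the set of extremals.

\medskip\noindent
\textbf{Keywords:} H\"ormander vector fields, Sobolev inequality, extremal function, nilpotent approximation, stability.\qquad
\textbf{MSC 2020:} 35H20, 46E35, 53C17.
\end{abstract}

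\section{Introduction}

\subsection{Overview and motivation}
For $1\le p<n$, the Euclidean Sobolev inequality reads
\[
 C\|u\|_{L^{np/(n-p)}(\R^n)}^p\le \|\nabla u\|_{L^p(\R^n)}^p .
\]
Its optimal constant is attained by the Aubin--Talenti functions if $p>1$, and by indicator functions of balls if $p=1$. Aubin \cite{Aubin} showed that the same constant governs concentration on every compact Riemannian manifold. The local Sobolev constant is thus the constant of the tangent space. This principle is the starting point of the Yamabe problem.

We ask what replaces these statements for a family $X=(X_1,\dots,X_m)$ of smooth vector fields. Throughout, $M$ is a connected manifold without boundary, of dimension $n\ge2$, with a smooth positive density $\mu$. The only standing assumption is the following.

\begin{condition}[H.0]
The fields $X_1,\dots,X_m$ and their iterated commutators span $T_xM$ at every $x\in M$.
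\end{condition}

On Carnot groups, extremals exist for $1<p<Q$ by Garofalo--Vassilev \cite{GV} and Vassilev \cite{Vas}, who adapted the method of Lions \cite{Lions}. Chen, Chen and Li \cite{CCL} dispensed with the group law. They consider $M=\R^n$ with Lebesgue measure, under two conditions.

\begin{condition}[H.1]
There are integers $1=\alpha_1\le\dots\le\alpha_n$ such that $X_j(f\circ\delta_t)=t(X_jf)\circ\delta_t$ for all $j$, $f$ and $t>0$, where $\delta_tx=(t^{\alpha_1}x_1,\dots,t^{\alpha_n}x_n)$.
\end{condition}

\begin{condition}[H.2]
The $X_j$ are linearly independent as differential operators, and their Lie algebra has rank $n$ at the origin.
\end{condition}

Put $Q=\sum\alpha_i$. Their main theorem \cite[Theorem 1.4]{CCL} says that, if $Q\ge3$ and $1<p<Q$, minimizing sequences for the critical Sobolev quotient are relatively compact modulo dilations and a family of automorphisms $T(w,\cdot)$. For Grushin operators, Gandal--Loiudice--Tyagi \cite{GLT} extended attainment to real degeneracy exponents, and Deng--Yang \cite{DY} found the compactness threshold of a weighted problem. Three questions remain.

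The first is to remove (H.1). Aubin's principle is known on CR manifolds (see \cite{JL,TZ} and the references there) and on quaternionic contact manifolds \cite{RY}. Frank--Helffer \cite{FH} use an analogue for Faber--Krahn constants on equiregular manifolds. In all these cases the tangent object is a group. For general H\"ormander fields the critical exponent is known \cite{CCL24}, but to our knowledge the optimal local constant has not been identified. One expects it to be the constant of the nilpotent approximation, to which \cite{CCL} applies. We show that this is false in general, and we give the correct formula.

The second question concerns $p=1$, the isoperimetric problem. Minimizers are known to exist on Carnot groups \cite{LR} and on Grushin planes \cite{MM}. On higher-dimensional Grushin spaces they were obtained in \cite{FM}, under a symmetry assumption that depends on the dimension.

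The third is whether the compactness theorem has a quantitative form. Estimates of Bianchi--Egnell type \cite{BE} hold on the Heisenberg group \cite{Loi} and, by recent work of Yang \cite{Yang}, on all groups of Heisenberg type. Their proofs use explicit extremals, which are unavailable on general Carnot groups.

\subsection{Main results}
Let $d$ be the subunit metric and $B(x,r)$ its balls. Let $V_j(x)$ be the span at $x$ of the commutators of length at most $j$, with $V_0(x)=\{0\}$. The pointwise homogeneous dimension
\[
 \nu(x)=\sum_{j\ge1} j\big(\dim V_j(x)-\dim V_{j-1}(x)\big)
\]
is upper semicontinuous. Fix $x_0\in M$, and let
\[
 Q=\nu(x_0),\qquad 1\le p<Q,\qquad q=\frac{pQ}{Q-p}.
\]
The optimal constant of an open set $\Omega$ and the \emph{local constant} at $x_0$ are
\[
 C_{p,Q}(\Omega)=\inf\big\{\|Xu\|_p^p\mid u\in C_0^\infty(\Omega),\ \|u\|_q=1\big\},\qquad
 \Sigma_p(x_0)=\lim_{r\to0}C_{p,Q}(B(x_0,r)).
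\]
A sequence $u_k\in C_0^\infty(B(x_0,\varepsilon_k))$ with $\varepsilon_k\to0$ is \emph{minimizing at $x_0$} if $\|u_k\|_q=1$ and $\|Xu_k\|_p^p\to\Sigma_p(x_0)$.

Choose a frame $Z_1,\dots,Z_n$ \emph{adapted} at $x_0$. This means that $Z_i$ is a constant multiple of a commutator of length $\alpha_i$, where $\alpha_1\le\dots\le\alpha_n$, and that $\{Z_i(x_0)\mid\alpha_i\le j\}$ is a basis of $V_j(x_0)$ for every $j$. Then $Q=\sum\alpha_i$. We normalize the frame by $\mu(Z_1,\dots,Z_n)(x_0)=1$. For $x$ near $x_0$, set
\[
 \Psi_{x,r}(\xi)=\exp\Big(\sum_i r^{\alpha_i}\xi_iZ_i\Big)(x),\qquad X^{x,r}=r\,\Psi_{x,r}^*X .
\]
The domains of these charts exhaust $\R^n$ as $r\to0$.

\begin{definition}
A \emph{critical model} at $x_0$ is a limit $Y=\lim X^{x_k,r_k}$ in $C^\infty_{\rm loc}(\R^n)$, where $x_k\to x_0$ and $r_k\to0$. The set of critical models is denoted by $\mathscr Y(x_0)$.
\end{definition}

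The choice $x_k=x_0$ gives the nilpotent approximation $\widehat X$. Every critical model is a polynomial H\"ormander system which can be read off from finitely many Taylor coefficients; see Lemma \ref{lem:model}. It is known that a moving base point produces tangent cones other than $\widehat X$; see Mohsen \cite{Moh}, and Helffer--Nourrigat \cite{HN} for the origin of this idea. The critical models correspond to the sequences with $|B(x_k,r_k)|=O(r_k^Q)$.

For a system $Y$ on $\R^n$, with Lebesgue measure, let
\[
 C_0(Y)=\inf\big\{\|YU\|_p^p\mid U\in C_0^\infty(\R^n),\ \|U\|_q=1\big\},\qquad
 \mathcal M^p_Y=\{U\in L^q\mid YU\in L^p\}.
\]
If $p=1$, we allow $YU$ to be a finite vector measure in the definition of $\mathcal M_Y^1$, and $\|YU\|_1$ is its total variation. An \emph{extremal} for $Y$ is a nonzero $U\in\mathcal M_Y^p$ with $\|YU\|_p^p=C_0(Y)\|U\|_q^p$.

Let $H=\{x\in M\mid\nu(x)=Q\}$. The next condition is used only in the last part of the main theorem.

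\begin{condition}[R]
If $x_k\to x_0$, $r_k\to0$ and $|B(x_k,r_k)|=O(r_k^Q)$, then $d(x_k,H)=O(r_k)$.
\end{condition}

\begin{theorem}\label{thm:main}
Assume {\rm(H.0)}. Let $x_0\in M$, $Q=\nu(x_0)$ and $1\le p<Q$.
\begin{enumerate}
\item[(1)] The local constant is positive, and
\[
 \Sigma_p(x_0)=\min_{Y\in\mathscr Y(x_0)}C_0(Y).
\]
\item[(2)] Let $\{u_k\}$ be minimizing at $x_0$. There are $x_k\to x_0$ and $r_k\to0$ such that every subsequence has a further subsequence along which
\[
 X^{x_k,r_k}\to Y\in\mathscr Y(x_0),\qquad
 U_k:=r_k^{Q/q}\,u_k\circ\Psi_{x_k,r_k}\to U\quad\text{in }L^q(\R^n).
\]
Here $C_0(Y)=\Sigma_p(x_0)$, and $U$ is an extremal for $Y$. If $p>1$, then also $X^{x_k,r_k}U_k\to YU$ in $L^p(\R^n)$. If $p=1$, then $U$ is a multiple of the indicator function of a bounded set.
\item[(3)] If {\rm(R)} holds, one can take $x_k\in H$ and $Y=\widehat X$ in {\rm(2)}. In particular, $\Sigma_p(x_0)=C_0(\widehat X)$.
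\end{enumerate}
\end{theorem}

Homogeneous systems satisfy (R). Theorem \ref{thm:main} therefore extends the compactness theorem of \cite{CCL} to the whole range of exponents. The maps $T(w,\cdot)$ are recalled in Proposition \ref{prop:CCL}.

\begin{theorem}\label{thm:hom}
Assume {\rm(H.1)} and {\rm(H.2)}, and let $1\le p<Q$. Let $v_k\in\mathcal M_X^p$ satisfy $\|v_k\|_q=1$ and $\|Xv_k\|_p^p\to C_0(X)$. Then there are $w_k\in H$ and $r_k>0$ such that the functions $v_k^{w_k,r_k}$, where
\[
 v^{w,r}(x)=r^{Q/q}\,v(T(w,\delta_rx)),
\]
form a relatively compact set in $L^q$. If $p>1$, their horizontal gradients form a relatively compact set in $L^p$. Every limit point is an extremal.

If $p=1$, every extremal is a multiple of the indicator function of a bounded set. Hence, for each prescribed volume, the perimeter $\|X\mathbf 1_E\|_1$ has a bounded minimizer.
\end{theorem}

Without (R), the inhomogeneous models cannot be left out, whatever the value of $p$.

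\begin{theorem}\label{thm:ex}
On $\R^N\times\R$, with Lebesgue measure, let
\[
 X=\big(\partial_{x_1},\dots,\partial_{x_N},(|x|^2-y)\partial_y\big),\qquad
 Y^a=\big(\partial_{x_1},\dots,\partial_{x_N},(|x|^2-a)\partial_y\big).
\]
At $x_0=0$ one has $Q=N+3$, $H=\{0\}$ and $\widehat X=Y^0$. Suppose that $p=2$ and $N\ge1$, or that $p\ge1$ and $N>p+2$. Then
\[
 \Sigma_p(0)=C_0(Y^1)<C_0(\widehat X),
\]
and the inhomogeneous system $Y^1$ has an extremal.
\end{theorem}

The local constants give the global compactness threshold.

\begin{theorem}\label{thm:global}
Assume {\rm(H.0)}. Let $\Omega\subset M$ be a nonempty open set with compact closure. Let $Q=\max_{\overline\Omega}\nu$ and $1\le p<Q$. Then $\Sigma_*=\min_{H\cap\overline\Omega}\Sigma_p$ exists, and the following hold.
\begin{enumerate}
\item[(1)] For every $A<\Sigma_*$ there is $B$ such that
\begin{equation}\label{eq:AB}
 A\|u\|_q^p\le\|Xu\|_p^p+B\|u\|_p^p\qquad\forall u\in C_0^\infty(\Omega).
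\end{equation}
There is no such $B$ if $A>\Sigma_p(x)$ for some $x\in H\cap\Omega$.
\item[(2)] For $h\in L^\infty(\Omega)$, let
\[
 I_h=\inf\Big\{\|Xu\|_p^p+\int h|u|^p\,d\mu\ \Big|\ u\in C_0^\infty(\Omega),\ \|u\|_q=1\Big\}.
\]
If $I_h<\Sigma_*$, every minimizing sequence is relatively compact in $L^q$. If moreover $p>1$, then $I_h$ is attained in the closure $\mathcal W^{1,p}_{X,0}(\Omega)$ of $C_0^\infty(\Omega)$ for the norm $\|u\|_p+\|Xu\|_p$.
\item[(3)] If $\Omega=M$ is a closed manifold, then $\Sigma_*$ is the supremum of the admissible $A$ in \eqref{eq:AB}. Moreover, all minimizing sequences for $I_h$ are relatively compact in $L^q$ if and only if $I_h<\Sigma_*$.
\end{enumerate}
\end{theorem}

Finally, we make Theorem \ref{thm:hom} quantitative when $p=2$.

\begin{theorem}\label{thm:stab}
Assume {\rm(H.1)} and {\rm(H.2)}, with $Q\ge3$ and $p=2$. Let $\mathcal E$ consist of $0$ and all extremals for $X$. There are $c>0$ and $\gamma\ge2$, depending only on $X$, such that
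\[
 \|Xu\|_2^2-C_0(X)\|u\|_q^2\ \ge\ c\,\|Xu\|_2^{2-\gamma}\inf_{U\in\mathcal E}\|X(u-U)\|_2^\gamma
 \qquad\forall u\in\mathcal M^2_X\setminus\{0\}.
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm:stab} covers every Carnot group with $Q\ge3$. Its proof gives no value for $\gamma$, and we do not know whether $\gamma=2$ is always possible. In the related problem on compact Riemannian manifolds it is not \cite{Frank}. We have no stability estimate for $p\ne2$.
\end{remark}

\subsection{Some examples}

\begin{ex}
If $X$ is equiregular near $x_0$, then $H$ is a neighborhood of $x_0$ and {\rm(R)} holds. Thus $\Sigma_p(x_0)$ is the optimal constant of the tangent Carnot group, for all $1\le p<Q$.
\end{ex}

\begin{ex}
On $(\R/2\pi\mathbb Z)^2$ let $X=(\partial_x,\sin x\,\partial_y)$. Small balls have volume comparable to $r^2(|\sin x|+r)$, so $Q=3$ and {\rm(R)} holds on $H=\{\sin x=0\}$. Hence $\Sigma_*$ is the optimal constant of the Grushin plane $(\partial_x,x\partial_y)$.
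\end{ex}

\begin{ex}
Theorems \ref{thm:hom} and \ref{thm:stab} apply to the Martinet fields $(\partial_1,\partial_2+x_1^2\partial_3)$, and to the Grushin fields $(\nabla_x,|x|^{2j}\nabla_y)$, $j\in\mathbb N$, in every dimension. No symmetry is imposed on the competitors.
\end{ex}

\begin{ex}
For $N=1$, the system in Theorem \ref{thm:ex} is the standard tangency point of an almost-Riemannian surface. This is one of the generic singularities \cite{ABS}. So, for $p=2$, Aubin's principle already fails at a generic type of singular point in dimension two.
\end{ex}

\subsection{Outline of the proofs}
The argument of \cite{CCL} recenters a sequence by exact symmetries, and these are absent here. We use instead a refined Sobolev inequality, in the spirit of Ledoux \cite{Led} and Palatucci--Pisante \cite{PP}. It produces a ball $B(x_k,r_k)$ which carries a fixed part of the mass. Such a ball must have volume $O(r_k^Q)$.

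The main geometric step is Proposition \ref{prop:key}. It shows that this volume bound forces the rescaled fields to converge along a subsequence. A truncation argument and the Brezis--Lieb lemma then give strong convergence, in the same way for $p=1$ and for $p>1$.

Theorem \ref{thm:ex} follows by testing $Y^a$, for small $a>0$, with an extremal of $Y^0$. For Theorem \ref{thm:stab} we combine a finite-dimensional reduction with the \L ojasiewicz inequality. This scheme is due to Simon \cite{Simon} and, for Sobolev quotients on compact manifolds, to Engelstein--Neumayer--Spolaor \cite{ENS}. To obtain analyticity on a noncompact space, we work with functions bounded by a multiple of the extremal. No decay estimate is needed for this.

\subsection{Organization of the paper}
Section \ref{sec:pre} recalls known results and describes the critical models. Section \ref{sec:vol} relates concentration to the volume of subunit balls. Theorems \ref{thm:main}--\ref{thm:global} are proved in Section \ref{sec:opt}, and Theorem \ref{thm:stab} in Section \ref{sec:stab}.

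\subsection{Notation and terminology}
We write $|E|$ for the measure of $E$, and $u_E$ for the mean of $u$ over $E$. The letters $c,C$ denote positive constants which may change from line to line, and $f\approx g$ means $cg\le f\le Cg$. The truncation at height $L$ is $\tau_L(s)=\max\{-L,\min\{s,L\}\}$. Given weights $\alpha_i$, the dilations $\delta_t$ are defined as in (H.1), and
\[
 \langle\beta\rangle=\sum_i\alpha_i\beta_i,\qquad
 \|\xi\|=\Big(\sum_i\xi_i^{2s/\alpha_i}\Big)^{1/(2s)},\quad s=\alpha_n!\,.
\]
The \emph{degree} of the monomial field $\xi^\beta\partial_i$ is $\alpha_i-\langle\beta\rangle$. Degrees add under commutators.

\section{Preliminaries}\label{sec:pre}

\subsection{Known results on H\"ormander vector fields}
For an $n$-tuple $I$ of commutators of length at most $\alpha_n$, let $d(I)$ be the sum of their lengths, and let $\lambda_I(x)$ be the $\mu$-volume that they span at $x$. Near $x_0$ one has $\nu(x)=\min\{d(I)\mid\lambda_I(x)\ne0\}$.

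\begin{proposition}\label{prop:NSW}
Let $1\le p<\infty$. There are a neighborhood $\mathcal O$ of $x_0$ and $r_0\in(0,1]$ such that the following hold uniformly for $x\in\mathcal O$ and $0<r\le r_0$.
\begin{enumerate}
\item[(a)] $|B(x,r)|\approx\sum_I|\lambda_I(x)|r^{d(I)}$. In particular, $\mu$ is doubling on these balls and $|B(x,r)|\ge cr^{\nu(x_0)}$. If $\nu(x)=\nu(x_0)$, then also $|B(x,r)|\le Cr^{\nu(x_0)}$.
\item[(b)] If a curve $\varphi:[0,1]\to M$ starts at $x$ and satisfies $\varphi'=\sum a_i(t)Z_i(\varphi)$ with $|a_i|\le r^{\alpha_i}$, then $d(x,\varphi(1))\le Cr$.
\item[(c)] $\int_{B}|u-u_B|^p\,d\mu\le Cr^p\int_{B}|Xu|^p\,d\mu$ for $B=B(x,r)$ and Lipschitz $u$.
\end{enumerate}
\end{proposition}

Parts (a) and (b) are due to Nagel--Stein--Wainger \cite{NSW}. Part (c) is Jerison's inequality \cite{Jer}; see also \cite{FLW}. We shall also use the Rellich theorem \cite{GN}: if $u_k$ and $Xu_k$ are bounded in $L^p_{\rm loc}$, then $\{u_k\}$ is relatively compact in $L^p_{\rm loc}$.

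Put $r_1=r_0/20$. Let $r\le r_1$, and let $\{z_l\}$ be a maximal $r$-separated subset of a compact set $K\subset\mathcal O$. The balls $B(z_l,r)$ cover $K$. By doubling, the balls $B(z_l,3r)$ have bounded overlap. We call this an \emph{$r$-covering} of $K$.

The next statement says that canonical coordinates of the first kind are privileged; see \cite[Section 2.1 and Appendix B]{Jean}.

\begin{proposition}\label{prop:priv}
Let $Y$ be a H\"ormander system, and let $(W_i)$ be a frame adapted to it at a point $z$. In the coordinates $\xi\mapsto\exp(\sum\xi_iW_i)(z)$, the Taylor series of each $Y_j$ at $0$ contains only monomials of degree at most $1$.
\end{proposition}

For homogeneous systems we use the following results from \cite[Section 2, Proposition 4.1 and Corollary 1.3]{CCL}. Part (c) is needed only for Theorem \ref{thm:ex}.

\begin{proposition}\label{prop:CCL}
Assume {\rm(H.1)} and {\rm(H.2)}.
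\begin{enumerate}
\item[(a)] Condition {\rm(H.0)} holds, $\nu\le\nu(0)=Q$, and closed subunit balls are compact. The dilation $\delta_t$ preserves $\nu$ and multiplies $d$ by $t$.
\item[(b)] For each $w\in H$ there is a volume-preserving diffeomorphism $T(w,\cdot)$ of $\R^n$ which preserves every $X_j$ and sends $0$ to $w$.
\item[(c)] If $Q\ge3$ and $1<p<Q$, there is a bounded positive extremal $U$ with $U(x)\approx d(x,0)^{-(Q-p)/(p-1)}$ at infinity.
\end{enumerate}
\end{proposition}

\subsection{Structure of the critical models}
Write $\Phi_x=\Psi_{x,1}$, so that $\Psi_{x,r}=\Phi_x\circ\delta_r$. After shrinking $\mathcal O$, there is a set $\mathcal V=\{\|\xi\|<\varepsilon\}$ such that, for $x\in\mathcal O$, the map $\Phi_x$ embeds a neighborhood of $\overline{\mathcal V}$ and $\Phi_x(\mathcal V)\supset\mathcal O$. The domain of the chart $\Psi_{x,r}$ is $\delta_{1/r}\mathcal V$. Functions with compact support in it are extended by zero to $\R^n$. We have
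\[
 \Phi_x^*\mu=J(x,\xi)\,d\xi,\qquad \Phi_x^*X_j=\sum_ib_{ij}(x,\xi)\partial_i,
\]
where $J$ and $b_{ij}$ are smooth and $J(x_0,0)=1$.

Let $c_{ij\beta}(x)$ be the Taylor coefficients of $b_{ij}(x,\cdot)$ at $0$. Put $e=e(i,\beta)=\alpha_i-\langle\beta\rangle-1$, and define
\[
 \rho(x)=\max_{e\ge1}|c_{ij\beta}(x)|^{1/e},
\]
with $\rho=0$ if there is no such index. This function is continuous, and $\rho(x_0)=0$ by Proposition \ref{prop:priv}. The nilpotent approximation is $\widehat X_j=\sum_{e=0}c_{ij\beta}(x_0)\xi^\beta\partial_i$.

For a system $Y$, let $Z_i^Y$ be formed from $Y$ in the same way as $Z_i$ is formed from $X$.

\begin{lemma}\label{lem:model}
Let $x_k\to x_0$ and $r_k\to0$. Then $X^{x_k,r_k}$ converges in $C^\infty_{\rm loc}$ if and only if the limits $y_{ij\beta}=\lim r_k^{-e}c_{ij\beta}(x_k)$ exist whenever $e\ge1$. In that case the limit is
\begin{equation}\label{eq:model}
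 Y_j=\widehat X_j+\sum_{e\ge1}y_{ij\beta}\,\xi^\beta\partial_i ,
\end{equation}
and
\begin{equation}\label{eq:frame}
 Z_i^Y(0)=\partial_i,\qquad \exp\Big(\sum_i\xi_iZ_i^Y\Big)(0)=\xi,\qquad \det(Z_1^Y,\dots,Z_n^Y)\equiv1 .
\end{equation}
\end{lemma}

\begin{proof}
By Taylor's formula,
\begin{equation}\label{eq:taylor}
 b_{ij}(x,\xi)=\sum_{e\ge0}c_{ij\beta}(x)\xi^\beta+\sum_{e\le-1}\xi^\beta R_{ij\beta}(x,\xi),
\end{equation}
where both sums are finite and the $R_{ij\beta}$ are smooth. The coefficient of $\partial_i$ in $X_j^{x,r}$ is $r^{1-\alpha_i}b_{ij}(x,\delta_r\xi)$. So each term acquires the factor $r^{-e}$, and the second sum becomes $O(r)$ in $C^\infty_{\rm loc}$. This proves the criterion and \eqref{eq:model}.

The fields $Z_i^k=r_k^{\alpha_i}\Psi_{x_k,r_k}^*Z_i$ converge to $Z_i^Y$. The definition of $\Psi_{x,r}$ gives $\sum_i\xi_iZ_i^k(t\xi)=\sum_i\xi_i\partial_i$ for $0\le t\le1$. Passing to the limit yields the first two identities in \eqref{eq:frame}.

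All monomials of $Z_i^Y$ have degree at least $\alpha_i$. Thus its $l$-th component is a polynomial of weighted degree at most $\alpha_l-\alpha_i$. The determinant has weighted degree at most $0$, so it equals its value at the origin.
\end{proof}

\subsection{Function spaces associated with the models}
In this subsection $Y$ is any polynomial system whose monomials have degree at least $1$. This includes the critical models and the systems satisfying (H.1). Such fields are divergence free, and
\begin{equation}\label{eq:gauge}
 \big|Y\|\xi\|\big|\le C\qquad\text{for }\|\xi\|\ge1 .
\end{equation}
Let $\chi_R(\xi)=\chi(\|\xi\|/R)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. By \eqref{eq:gauge}, $\|Y\chi_R\|_Q\le C$ for $R\ge1$. H\"older's inequality gives, for $U\in L^q$,
\begin{equation}\label{eq:cut}
 \|UY\chi_R\|_p\le C\|U\|_{L^q(\|\xi\|\ge R)}\to0\qquad(R\to\infty).
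\end{equation}

\begin{lemma}\label{lem:dense}
For $U\in\mathcal M_Y^p$ there are $\phi_k\in C_0^\infty(\R^n)$ with $\phi_k\to U$ in $L^q$ and $\|Y\phi_k\|_p\to\|YU\|_p$. If $p>1$, then also $Y\phi_k\to YU$ in $L^p$. In particular, $\|YU\|_p^p\ge C_0(Y)\|U\|_q^p$.
\end{lemma}

\begin{proof}
By \eqref{eq:cut} we may assume that $U$ has compact support. Let $\eta_\varepsilon$ be a Euclidean mollifier. Friedrichs' lemma gives $Y(U*\eta_\varepsilon)-(YU)*\eta_\varepsilon\to0$ in $L^p$. This proves the claim for $p>1$. For $p=1$, use also $\|(YU)*\eta_\varepsilon\|_1\le\|YU\|_1$ and lower semicontinuity.
\end{proof}

We shall use Stampacchia's iteration lemma \cite[Chapter II, Appendix B]{KS} in the following form. Let $b\ge0$ be nonincreasing on $[0,1]$, and suppose that for some $\theta>1$
\begin{equation}\label{eq:stamp}
 b(t)\le C(t-s)^{-q}\,b(s)^\theta\qquad(0\le s<t\le1).
\end{equation}
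If $b(0)$ is small enough in terms of $C$, $q$ and $\theta$, then $b(1)=0$.

\begin{lemma}\label{lem:p1}
Let $p=1$ and $C_0=C_0(Y)>0$. Then every extremal for $Y$ is a multiple of the indicator function of a bounded set.
\end{lemma}

\begin{proof}
Let $U$ be an extremal with $\|U\|_q=1$. Write $U=U'+U''$, where $U'$ is either $U_+$ or $\tau_L(U)$. For smooth functions the energy is additive under these splittings. Lemma \ref{lem:dense} and lower semicontinuity therefore give $\|YU'\|_1+\|YU''\|_1\le\|YU\|_1$. Hence $\|U'\|_q+\|U''\|_q\le\|U\|_q$. By strict convexity of $L^q$, the function $U'$ is a multiple of $U$. Since this holds for $U_+$ and for all $L$, we have $U=c\mathbf 1_E$. We may assume $c>0$.

For $R\ge1$, put $b(t)=\int_{\|\xi\|>R+t}U^q$. Let $0\le s<t\le1$. By \eqref{eq:gauge} there is a smooth $0\le\eta\le1$ with $|Y\eta|\le C/(t-s)$, equal to $1$ on $\{\|\xi\|\le R+s\}$ and to $0$ on $\{\|\xi\|\ge R+t\}$. Apply the Sobolev inequality to $\eta U$ and to $(1-\eta)U$. Since $U=c^{1-q}U^q$, we get
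\[
 C_0\big(1-b(s)+b(t)^{1/q}\big)\le\|YU\|_1+2\|UY\eta\|_1\le C_0+\frac{C\,b(s)}{t-s}.
\]
This gives \eqref{eq:stamp} with $\theta=q$ and a constant independent of $R$. Thus $b(1)=0$ when $R$ is large.
\end{proof}

\section{Concentration and the volume of subunit balls}\label{sec:vol}

\subsection{A refined Sobolev inequality}
In this subsection only, $Q$ is any number with $Q\ge\nu(x_0)$. As before, $1\le p<Q$ and $q=pQ/(Q-p)$. Choose a ball $B_0=B(x_0,\varepsilon_0)\subset\mathcal O$ with $|B_0|\le\frac12|B(x_0,r_1)|$, and put
\[
 \mathsf M(u)=\sup\big\{r^{Q/q}\,|u|_{B(x,r)}\mid x\in B_0,\ 0<r\le r_1\big\}.
\]

\begin{lemma}\label{lem:refined}
If $u$ is Lipschitz with compact support in $B_0$, then
\[
 \|u\|_q^q\le C\,\mathsf M(u)^{q-p}\,\|Xu\|_p^p,\qquad \mathsf M(u)\le C\|u\|_q .
\]
In particular, $C_{p,Q}(B_0)>0$.
\end{lemma}

\begin{proof}
The second inequality follows from H\"older's inequality and $|B(x,r)|\ge cr^Q$.

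Assume $u\ne0$. Let $v$ be Lipschitz with $|v|\le|u|$. Given $t>0$, put $r=(2\mathsf M(u)/t)^{q/Q}$. We claim that
\begin{equation}\label{eq:weak}
 |\{|v|>t\}|\le C(r/t)^p\|Xv\|_p^p .
\end{equation}
If $r\le r_1$, take an $r$-covering $\{B_l\}$ of the support of $v$. Then $|v_{B_l}|\le t/2$, so $|v-v_{B_l}|>t/2$ on $B_l\cap\{|v|>t\}$. Chebyshev's inequality, Proposition \ref{prop:NSW}(c) and bounded overlap give \eqref{eq:weak}. If $r>r_1$, note that $v$ vanishes on at least half of $B(x_0,r_1)$. Proposition \ref{prop:NSW}(c) then gives $\|v\|_p\le Cr_1\|Xv\|_p$, and \eqref{eq:weak} follows again.

Since $pq/Q=q-p$, the right side of \eqref{eq:weak} equals $C\mathsf M(u)^{q-p}t^{-q}\|Xv\|_p^p$. Apply this to $v_j=\min\{(|u|-2^j)_+,2^j\}$ with $t=2^{j-1}$. We obtain
\[
 \|u\|_q^q\le C\sum_{j\in\mathbb Z}2^{jq}\,|\{|u|\ge2^{j+1}\}|
 \le C\,\mathsf M(u)^{q-p}\sum_j\|Xv_j\|_p^p\le C\,\mathsf M(u)^{q-p}\|Xu\|_p^p. \qedhere
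\]
\end{proof}

\begin{lemma}\label{lem:heavy}
Let $u_k\in C_0^\infty(B(x_0,\varepsilon_k))$, where $\varepsilon_k\to0$, $\|u_k\|_q=1$ and $\|Xu_k\|_p\le C$. Then there are $x_k\to x_0$ and $r_k\to0$ such that, for large $k$,
\begin{equation}\label{eq:heavy}
 |B(x_k,r_k)|\le Cr_k^Q,\qquad \int_{B(x_k,r_k)}|u_k|\,d\mu\ge c\,r_k^{Q-Q/q}.
\end{equation}
Consequently, if $Q>\nu(x_0)$, then $C_{p,Q}(B(x_0,r))\to\infty$ as $r\to0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:refined} there are balls $B_k=B(x_k,r_k)$ with
\[
 c\le r_k^{Q/q}|u_k|_{B_k}\le\big(r_k^Q/|B_k|\big)^{1/q}.
\]
Together with $|B_k|\ge cr_k^Q$, this gives \eqref{eq:heavy}. Since $\|u_k\|_1\to0$, we have $r_k\to0$. Since $B_k$ meets the support of $u_k$, we have $x_k\to x_0$.

If $Q>\nu(x_0)$, then \eqref{eq:heavy} contradicts $|B_k|\ge cr_k^{\nu(x_0)}$. So no such sequence $\{u_k\}$ exists in that case.
\end{proof}

\subsection{Balls of critical volume}
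From now on $Q=\nu(x_0)$ again.

\begin{proposition}\label{prop:key}
\begin{enumerate}
\item[(1)] For $x$ near $x_0$ and small $r$,
\[
 B(x,r)\subset\Phi_x\big(\{\|\xi\|\le C(r+\rho(x))\}\big).
\]
\item[(2)] Let $x_k\to x_0$ and $r_k\to0$. Then $|B(x_k,r_k)|=O(r_k^Q)$ if and only if $\rho(x_k)=O(r_k)$.
\item[(3)] The function $\rho$ vanishes at all points of $H$ near $x_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:taylor}, $|b_{ij}(x,\xi)|\le C(\rho(x)+\|\xi\|)^{\alpha_i-1}$ on $\mathcal V$. Consider a subunit curve of length at most $r$ which starts at $x$, and follow it as long as it stays in $\Phi_x(\mathcal V)$. Let $D$ be the supremum of $\|\xi\|$ along it. Integrating each coordinate gives
\[
 D\le C\max_i r^{1/\alpha_i}(\rho(x)+D)^{1-1/\alpha_i}.
\]
By Young's inequality, $D\le C(r+\rho(x))$. If $r+\rho(x)$ is small, the curve therefore never leaves the chart. This proves (1).

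(2) The ``if'' part follows from (1). For the converse, assume $|B(x_k,r_k)|\le Cr_k^Q$. Suppose that $\rho_k=\rho(x_k)$ satisfies $\rho_k/r_k\to\infty$ along a subsequence. We rescale at the larger scale $\rho_k$, which tends to $0$. By Lemma \ref{lem:model}, a subsequence of $X^{x_k,\rho_k}$ converges to a system $Y$ of the form \eqref{eq:model} with
\begin{equation}\label{eq:nontriv}
 \max_{e\ge1}|y_{ij\beta}|=1 .
\end{equation}

Let $W=\sum_l w_lZ_l$ be a commutator of length $j$ of the fields $X$, and let $\alpha_i>j$. Replacing $Z_i$ by $W$ in the frame gives, up to constant factors, a tuple $I$ with $d(I)=Q-\alpha_i+j$. By Cramer's rule and Proposition \ref{prop:NSW}(a),
\[
 |w_i(x_k)|\le C|\lambda_I(x_k)|\le Cr_k^{-d(I)}|B(x_k,r_k)|\le Cr_k^{\alpha_i-j}.
\]
The corresponding commutator of the fields $X^{x_k,\rho_k}$ is $\rho_k^j\Psi_{x_k,\rho_k}^*W$. Its $i$-th component at $0$ is
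\[
 \rho_k^{j-\alpha_i}w_i(x_k)=O\big((r_k/\rho_k)^{\alpha_i-j}\big)\to0 .
\]
So the $j$-th space of the flag of $Y$ at $0$ lies in $\operatorname{span}\{\partial_i\mid\alpha_i\le j\}$. Since $Z_i^Y(0)=\partial_i$, the two spaces are equal.

Thus $(Z_i^Y)$ is adapted to $Y$ at $0$. By \eqref{eq:frame}, the coordinates $\xi$ are the associated canonical coordinates. Proposition \ref{prop:priv} now gives $y_{ij\beta}=0$ for all $e\ge1$, which contradicts \eqref{eq:nontriv}.

(3) Otherwise there are $x_k\in H$ with $x_k\to x_0$ and $\rho(x_k)>0$. Put $r_k=\rho(x_k)/k$. Then $|B(x_k,r_k)|\le Cr_k^Q$ by Proposition \ref{prop:NSW}(a), and this contradicts (2).
\end{proof}

\subsection{Local compactness of rescaled functions}
Given $x_k\to x_0$ and $r_k\to0$, we abbreviate $\Psi_k=\Psi_{x_k,r_k}$, $X^k=X^{x_k,r_k}$ and $J_k(\xi)=J(x_k,\delta_{r_k}\xi)$. If $u$ has compact support in $\mathcal O$ and $U=r_k^{Q/q}u\circ\Psi_k$, then
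\begin{equation}\label{eq:scale}
 \int_M|u|^q\,d\mu=\int|U|^qJ_k\,d\xi,\qquad \int_M|Xu|^p\,d\mu=\int|X^kU|^pJ_k\,d\xi .
\end{equation}
If $\varepsilon_k\to0$, then $J_k\to1$ uniformly on $\Psi_k^{-1}(B(x_0,\varepsilon_k))$.

\begin{lemma}\label{lem:compact}
Suppose that $X^k\to Y$, and that $\{u_k\}$ satisfies the assumptions of Lemma \ref{lem:heavy}. Then the functions $U_k=r_k^{Q/q}u_k\circ\Psi_k$ are relatively compact in $L^p_{\rm loc}(\R^n)$.
\end{lemma}

\begin{proof}
Let $K\subset\R^n$ be compact, let $0<|h|\le1$, and let $k$ be large in terms of $K$. The fields $Z_i^k$ converge locally uniformly to a frame, by \eqref{eq:frame}. Hence, for $\xi\in K$, the velocity of the segment from $\xi$ to $\xi+h$ has the form $\sum a_iZ_i^k$ with $|a_i|\le C_K|h|$. Proposition \ref{prop:NSW}(b) gives
\[
 d\big(\Psi_k(\xi),\Psi_k(\xi+h)\big)\le t:=C_K\,r_k|h|^{1/\alpha_n}.
\]
Take a $t$-covering $\{B(z_l,t)\}$ of $\Psi_k(K)$, and put $B_l=B(z_l,3t)$. If $\Psi_k(\xi)\in B(z_l,t)$, then $\Psi_k(\xi)$ and $\Psi_k(\xi+h)$ both lie in $B_l$. Since $pQ/q=Q-p$, a change of variables and the Poincar\'e inequality give
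\[
 \int_K|U_k(\xi+h)-U_k(\xi)|^p\,d\xi\le Cr_k^{-p}\sum_l\int_{B_l}|u_k-(u_k)_{B_l}|^p\,d\mu
 \le C\Big(\frac t{r_k}\Big)^p\le C_K|h|^{p/\alpha_n}.
\]
The $U_k$ are bounded in $L^q$, so the Kolmogorov--Riesz theorem applies.
\end{proof}

\section{Analysis of the optimal Sobolev constants}\label{sec:opt}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Write $\Sigma=\Sigma_p(x_0)$. It is positive by Lemma \ref{lem:refined}.

\textbf{Step 1.} Let $Y=\lim X^k$ be a critical model, and let $\phi\in C_0^\infty(\R^n)$. The supports of the functions $\phi\circ\Psi_k^{-1}$ shrink to $x_0$. By \eqref{eq:scale}, their Sobolev quotients tend to $\|Y\phi\|_p^p/\|\phi\|_q^p$. Hence
\begin{equation}\label{eq:upper}
 \Sigma\le C_0(Y)\qquad\forall Y\in\mathscr Y(x_0).
\end{equation}
In particular $\Sigma$ is finite, and minimizing sequences at $x_0$ exist.

\textbf{Step 2.} Let $\{u_k\}$ be minimizing at $x_0$. Take \emph{any} sequences $x_k\to x_0$ and $r_k\to0$ which satisfy \eqref{eq:heavy}. They exist by Lemma \ref{lem:heavy}. Proposition \ref{prop:key}(2) gives $\rho(x_k)=O(r_k)$. By Lemmas \ref{lem:model} and \ref{lem:compact}, every subsequence has a further subsequence along which
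\[
 X^k\to Y\in\mathscr Y(x_0),\qquad U_k\to U\quad\text{in }L^p_{\rm loc}\text{ and a.e.}
\]
By Proposition \ref{prop:key}(1), $B(x_k,r_k)\subset\Psi_k(K)$ for a fixed compact set $K$. So \eqref{eq:heavy} gives $\int_K|U_k|\ge c$, and $U\ne0$.

From \eqref{eq:scale} we get $\|U_k\|_q\to1$ and $\|X^kU_k\|_p^p\to\Sigma$. Thus $\vartheta:=\|U\|_q^q\in(0,1]$. Since $C_{p,Q}(B(x_0,\varepsilon_k))\to\Sigma$, we also get
\begin{equation}\label{eq:almost}
 \|X^kW\|_p^p\ge(\Sigma-o(1))\|W\|_q^p,
\end{equation}
uniformly over Lipschitz functions $W$ supported in the support of $U_k$.

\textbf{Step 3.} We show that $\vartheta=1$. Fix $L>0$ and a large $R$, and put
\[
 U_k'=\chi_R\,\tau_L(U_k),\qquad U_k''=U_k-U_k',\qquad \theta_k=\chi_R\mathbf 1_{\{|U_k|<L\}} .
\]
Almost everywhere,
\[
 X^kU_k'=\theta_kX^kU_k+\tau_L(U_k)X^k\chi_R,\qquad
 X^kU_k''=(1-\theta_k)X^kU_k-\tau_L(U_k)X^k\chi_R .
\]
We have $\theta_k^p+(1-\theta_k)^p\le1$ and $\limsup_k\|\tau_L(U_k)X^k\chi_R\|_p\le\|UY\chi_R\|_p\le C$. Therefore
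\[
 \limsup_k\big(\|X^kU_k'\|_p^p+\|X^kU_k''\|_p^p\big)\le\Sigma+C\|UY\chi_R\|_p,
\]
with $C$ independent of $L$ and $R$.

By bounded convergence, $U_k'\to U':=\chi_R\tau_L(U)$ in $L^q$. Two applications of the Brezis--Lieb lemma \cite{BL} give
\begin{equation}\label{eq:BL}
 \|U_k''\|_q^q=\|U-U'\|_q^q+\|U_k-U\|_q^q+o(1)\ge1-\vartheta+o(1).
\end{equation}
Applying \eqref{eq:almost} to $U_k'$ and to $U_k''$, we find
\[
 \Sigma\big(\|U'\|_q^p+(1-\vartheta)^{p/q}\big)\le\Sigma+C\|UY\chi_R\|_p .
\]
Let $L,R\to\infty$ and use \eqref{eq:cut}. This gives $\vartheta^{p/q}+(1-\vartheta)^{p/q}\le1$. Since $p<q$ and $\vartheta>0$, we conclude that $\vartheta=1$. Hence $U_k\to U$ in $L^q(\R^n)$.

\textbf{Step 4.} We have $X^kU_k\to YU$ in distributions, so $U\in\mathcal M_Y^p$. By \eqref{eq:upper}, Lemma \ref{lem:dense} and lower semicontinuity,
\[
 \Sigma\le C_0(Y)\le\|YU\|_p^p\le\lim_k\|X^kU_k\|_p^p=\Sigma .
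\]
Thus $C_0(Y)=\Sigma$, and $U$ is an extremal. If $p>1$, uniform convexity gives $X^kU_k\to YU$ in $L^p$. If $p=1$, Lemma \ref{lem:p1} applies. This proves (1) and (2).

\textbf{Step 5.} Assume (R). There are $w_k\in H$ with $d(w_k,x_k)\le Cr_k$. The balls $B(w_k,(C+1)r_k)$ contain $B(x_k,r_k)$ and have volume $O(r_k^Q)$. So they also satisfy \eqref{eq:heavy}, and we may use them in Step 2. By Proposition \ref{prop:key}(3), $\rho(w_k)=0$ for large $k$. Lemma \ref{lem:model} then gives $Y=\widehat X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hom}}

\begin{proof}
Take $x_0=0$. By dilation invariance, $\Sigma_p(0)=C_0(X)$.

We first verify (R). The set $K=\{x\mid d(x,0)=d(x,H)=1\}$ is compact, and $\nu\le Q-1$ on $K$. By Proposition \ref{prop:NSW}(a), $|B(x,t)|\ge ct^{Q-1}$ for $x\in K$ and $t\le1$. Now let $x$ satisfy $D:=d(x,H)\ge r$, and let $w\in H$ be a nearest point. The map $\delta_{1/D}\circ T(w,\cdot)^{-1}$ preserves $H$ and sends $x$ into $K$. Hence
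\[
 |B(x,r)|\ge cD^Q(r/D)^{Q-1}=cDr^{Q-1}.
\]
This implies (R).

Next we identify the charts. A commutator of length $j$ is homogeneous of degree $j$, so its value at $0$ lies in the span of the coordinate fields of weight $j$. The lengths in an adapted frame at $0$ are therefore the weights in (H.1). The fields $\sum\xi_iZ_i$ are triangular, hence complete. Homogeneity and Proposition \ref{prop:CCL}(b) give
\[
 \delta_t\circ\Phi_w=\Phi_{\delta_tw}\circ\delta_t,\qquad \Phi_w=T(w,\cdot)\circ\Phi_0\qquad(w\in H).
\]
The map $\Phi_0$ commutes with dilations and is a diffeomorphism near $0$, with $J(0,0)=1$. It is therefore a global volume-preserving diffeomorphism. For $w\in H$ it follows that
\begin{equation}\label{eq:ident}
 r^{Q/q}v\circ\Psi_{w,r}=v^{w,r}\circ\Phi_0,\qquad X^{w,r}=\Phi_0^*X,\qquad (v^{0,t})^{w,r}=v^{\delta_tw,\,tr}.
\end{equation}

The maps $v\mapsto v^{w,r}$ are linear and preserve $\|v\|_q$ and $\|Xv\|_p$. So by Lemma \ref{lem:dense} we may assume $v_k\in C_0^\infty(\R^n)$. By the last identity in \eqref{eq:ident}, we may then dilate $v_k$ so that it is supported in $B(0,1/k)$. Now $\{v_k\}$ is minimizing at $0$, and compactness follows from Theorem \ref{thm:main}(3) and \eqref{eq:ident}.

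For $p=1$, Lemma \ref{lem:p1} shows that every extremal has the form $c\mathbf 1_E$ with $E$ bounded. The dilates of $E$ minimize the perimeter at every volume.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ex}}

\begin{proof}
Direct computation gives $\nu=N+1$ where $y\ne|x|^2$, $\nu=N+2$ where $y=|x|^2>0$, and $\nu(0)=N+3$. The frame $(\partial_{x_1},\dots,\partial_{x_N},\partial_y)$ is adapted at $0$, with weights $(1,\dots,1,3)$. Write $\xi=(\xi',\xi_{N+1})$. The first $N$ fields of $X^{(x,y),r}$ are $\partial_1,\dots,\partial_N$, and the last is
\[
 \big(|\xi'+x/r|^2-y/r^2-r\xi_{N+1}\big)\partial_{N+1}.
\]
So the critical models are exactly the systems $Y^a$, $a\in\R$, and their translates in $\xi'$.

By dilation, $C_0(Y^a)$ depends only on the sign of $a$. Clearly $C_0(Y^{-1})\ge S:=C_0(Y^0)$. By Theorem \ref{thm:main}, it suffices to prove that $C_0(Y^a)<S$ for some $a>0$.

Let $U\ge0$ be a bounded extremal for $Y^0$ with $\|U\|_q=1$. We take it from Theorem \ref{thm:hom} if $p=1$, and from Proposition \ref{prop:CCL}(c) if $p>1$. Since $0\neq U\in L^q$, the derivative $\partial_yU$ does not vanish identically on $\{x\ne0\}$.

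\emph{\textbf{Case 1:} $N>p+2$.} We have
\begin{equation}\label{eq:fiber}
 \sup_x\int_\R(U^p+U^q)\,dy<\infty .
\end{equation}
For $p=1$ this holds because $U$ has bounded support. For $p>1$ it follows from the decay of $U$, because $d((x,y),0)\ge c|y|^{1/3}$ and $p(Q-p)/(p-1)>3$.

Let $a=\ell^2$ with $\ell>0$ small. Choose a smooth $\eta(x)$ with $0\le\eta\le1$ and $|\nabla\eta|\le C/\ell$, equal to $1$ for $|x|\le\ell$ and to $0$ for $|x|\ge2\ell$. Put $W=(1-\eta^p)U$. Convexity of $|\cdot|^p$, with the weights $1-\eta^p$ and $\eta^p$, gives
\[
 |Y^aW|^p\le(1-\eta^p)|Y^aU|^p+p^pU^p|\nabla\eta|^p .
\]
Let $\sigma$ be the last component of the unit vector $Y^0U/|Y^0U|$. On $\{|x|\ge\ell\}$ we have $t:=a/|x|^2\le1$, and
\[
 |Y^aU|^p=\big(1-\sigma^2(2t-t^2)\big)^{p/2}|Y^0U|^p\le\Big(1-\frac{\sigma^2t}2\Big)|Y^0U|^p .
\]
For $p=1$, both displays are relations between measures. Using \eqref{eq:fiber}, we obtain
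\[
 \|Y^aW\|_p^p\le S-\frac{\ell^2}2\int_{|x|>2\ell}\frac{\sigma^2}{|x|^2}|Y^0U|^p+C\ell^{N-p}\le S-c\ell^2+C\ell^{N-p},
\]
and $\|W\|_q^q\ge1-C\ell^N$. Since $N-p>2$, Lemma \ref{lem:dense} gives $C_0(Y^a)<S$ for small $\ell$.

\emph{\textbf{Case 2:} $p=2$.} We claim that $\partial_yU\in L^2$. By scaling, $-\Delta_x+\omega^2|x|^4\ge c|\omega|^{2/3}$ on $L^2(\R^N)$. Taking the Fourier transform in $y$, we get
\[
 \|Y^0u\|_2^2\ge c\int|\omega|^{2/3}|\hat u|^2\,dx\,d\omega\qquad(u\in C_0^\infty).
\]
Let $D_h$ be the difference quotient in $y$. Splitting the frequencies at $|\omega|=K$ gives
\begin{equation}\label{eq:dq}
 \|D_hu\|_2^2\le CK^{4/3}\|Y^0u\|_2^2+CK^{-2/3}\|Y^0D_hu\|_2^2 .
\end{equation}
By Lemma \ref{lem:dense}, this also holds for $u=U$. In particular, $D_hU\in L^2$. The Euler--Lagrange equations of $U$ and of its translate, tested with $D_hU$, give
\[
 \|Y^0D_hU\|_2^2=S\int D_h(U^{q-1})\,D_hU\le S(q-1)\|U\|_\infty^{q-2}\|D_hU\|_2^2 .
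\]
For large $K$ the last term in \eqref{eq:dq} can be absorbed. Hence $\|D_hU\|_2$ is bounded independently of $h$, which proves the claim.

Since $|x|^2\partial_yU\in L^2$, we also have $|x|\partial_yU\in L^2$. For small $a>0$,
\[
 \|Y^aU\|_2^2=S-2a\int|x|^2(\partial_yU)^2+a^2\int(\partial_yU)^2<S. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}

\begin{proof}
If $x,x'\in H$ and $x'\in B(x,r)$, then $\Sigma_p(x')\ge C_{p,Q}(B(x,r))$. So $\Sigma_p$ is lower semicontinuous on the compact set $H\cap\overline\Omega$, and it has a positive minimum $\Sigma_*$.

(1) Let $0<A<A'<\Sigma_*$. Every point of $\overline\Omega$ is the center of a ball whose constant $C_{p,Q}$ is at least $A'$. On $H$ this holds by definition, and off $H$ it follows from Lemma \ref{lem:heavy}. Cover $\overline\Omega$ by finitely many such balls. Choose subordinate Lipschitz functions $\eta_i\ge0$ with $\sum\eta_i^p=1$ on $\overline\Omega$. Minkowski's inequality in $L^{q/p}$ gives
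\[
 A'\|u\|_q^p\le A'\sum_i\|\eta_iu\|_q^p\le\sum_i\|X(\eta_iu)\|_p^p\le\frac{A'}A\|Xu\|_p^p+C\|u\|_p^p .
\]
This is \eqref{eq:AB}. A minimizing sequence at $x\in H\cap\Omega$ tends to $0$ in $L^p$. So \eqref{eq:AB} forces $A\le\Sigma_p(x)$.

(2) Let $\mathcal J$ be the functional defining $I_h$, and let $\{u_k\}$ be minimizing. It is bounded in $\mathcal W^{1,p}_{X,0}(\Omega)$. Along a subsequence, $u_k\to u$ in $L^p$ and a.e. Put $\vartheta=\|u\|_q^q$, $u_k'=\tau_L(u_k)$ and $u_k''=u_k-u_k'$. Then
\[
 \mathcal J(u_k)=\mathcal J(u_k')+\|Xu_k''\|_p^p+\int h\big(|u_k|^p-|u_k'|^p\big)\,d\mu .
\]
We have $\mathcal J(u_k')\ge I_h\|u_k'\|_q^p$, and \eqref{eq:AB} applies to $u_k''$. As in \eqref{eq:BL}, $\|u_k''\|_q^q\ge1-\vartheta+o(1)$. Let $k\to\infty$, then $L\to\infty$, and then $A\to\Sigma_*$. We obtain
\[
 \Sigma_*(1-\vartheta)^{p/q}\le I_h\big(1-\vartheta^{p/q}\big)\le\max\{I_h,0\}\,(1-\vartheta)^{p/q}.
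\]
Hence $\vartheta=1$, and $u_k\to u$ in $L^q$. If $p>1$, then $u\in\mathcal W^{1,p}_{X,0}(\Omega)$, and $u$ is a minimizer by weak lower semicontinuity.

(3) The first assertion follows from (1). Take a minimizing sequence at a point where $\Sigma_p=\Sigma_*$. It shows that $I_h\le\Sigma_*$. If equality holds, it is a minimizing sequence for $I_h$ with no subsequence converging in $L^q$.
\end{proof}

\section{Quantitative stability}\label{sec:stab}

In this section $X$ satisfies (H.1) and (H.2), $p=2<Q$, and $C_0=C_0(X)$. The space $\mathcal H=\mathcal M_X^2$ is a Hilbert space for $\langle u,v\rangle=\int Xu\cdot Xv$. Distances are taken in its norm $\|\cdot\|_{\mathcal H}$. The deficit
\[
 F(u)=\|u\|_{\mathcal H}^2-C_0\|u\|_q^2
\]
is nonnegative, and its zero set is $\mathcal E$. Since $q>2$, it is of class $C^2$ away from $0$.

Define $G:L^{q/(q-1)}\to\mathcal H$ by $\langle Gg,v\rangle=\int gv$. Testing with $(Gg)_-$ shows that $g\ge0$ implies $Gg\ge0$. We have
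\begin{equation}\label{eq:grad}
 \tfrac12\nabla F(u)=u-C_0\|u\|_q^{2-q}\,G(|u|^{q-2}u).
\end{equation}

Fix an extremal $U$ with $\|U\|_q=1$. If $U_+$ and $U_-$ were both nonzero, we would have $F(U)>F(U_+)+F(U_-)\ge0$. So we may assume $U\ge0$. Then $U=C_0G(U^{q-1})$, and the Hessian $\mathcal L=\frac12\nabla^2F(U)$ is
\[
 \mathcal Lv=v-\kappa\,G(U^{q-2}v)+(q-2)\Big(\int U^{q-1}v\Big)U,\qquad\kappa=(q-1)C_0 .
\]
Since $U^{q-2}\in L^{Q/2}$, the Rellich theorem shows that $\mathcal L-I$ is compact. The operator $\mathcal L$ is self-adjoint and nonnegative. Hence $\mathcal N=\ker\mathcal L$ is finite dimensional, and $\mathcal L$ is coercive on $\mathcal N^\perp$.

\subsection{The linearized operator}
Let $\mathcal B$ be the space of all $v\in\mathcal H$ such that $|v|\le AU$ for some constant $A$. It is a Banach space for the norm $\|v\|_{\mathcal H}+\|v/U\|_{L^\infty(\{U>0\})}$.

\begin{lemma}\label{lem:B}
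\begin{enumerate}
\item[(1)] The map $g\mapsto G(U^{q-1}g)$ is bounded from $L^\infty$ to $\mathcal B$.
\item[(2)] If $v\in\mathcal H$ and $\mathcal Lv\in\mathcal B$, then $v\in\mathcal B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Positivity of $G$ gives $|G(U^{q-1}g)|\le C_0^{-1}\|g\|_\infty U$.

(2) Put $w=\kappa G(U^{q-2}v)$. By assumption, $|v-w|\le AU$ for some $A$. For $s>0$ let
\[
 \phi_s=(w-sU)_+,\qquad \mathsf m(s)=\int_{\{w>sU\}}U^q\le s^{-q}\|w\|_q^q .
\]
We have $\langle U,\phi_s\rangle\ge0$, and $v\le\phi_s+(s+A)U$. Therefore
\begin{align*}
 C_0\|\phi_s\|_q^2&\le\langle w-sU,\phi_s\rangle\le\kappa\int U^{q-2}v\,\phi_s\\
 &\le\kappa\,\mathsf m(s)^{1-2/q}\|\phi_s\|_q^2+\kappa(s+A)\,\mathsf m(s)^{1-1/q}\|\phi_s\|_q .
\end{align*}
For large $s$ the first term can be absorbed, and we get
\begin{equation}\label{eq:level}
 \|\phi_s\|_q^q\le Cs^q\,\mathsf m(s)^{q-1}.
\end{equation}
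Also $(t-s)^q\,\mathsf m(t)\le\|\phi_s\|_q^q$ for $t>s$. So, for large $R$, the function $b(t)=\mathsf m(R+Rt)$ satisfies \eqref{eq:stamp} with $\theta=q-1>1$ and a constant independent of $R$. Hence $\mathsf m(2R)=0$ for large $R$, and \eqref{eq:level} gives $w\le2RU$. The same argument applies to $-v$.
\end{proof}

\begin{proposition}\label{prop:local}
There are $c>0$ and $\gamma\ge2$ such that $F(u)\ge c\dist(u,\mathcal E)^\gamma$ for all $u$ in an $\mathcal H$-neighborhood of $U$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:B}, $\mathcal N\subset\mathcal B$. So the orthogonal projection $\Pi$ onto $\mathcal N^\perp$ is bounded on $\mathcal B$. The same lemma shows that $\mathcal L$ is a bounded bijection of $\mathcal B\cap\mathcal N^\perp$. It is therefore an isomorphism of this space.

For small $v\in\mathcal B$ and $s\in\{q-1,q\}$, we have $(U+v)^s=U^s(1+v/U)^s$ on $\{U>0\}$, and the binomial series converges in $L^\infty$. By \eqref{eq:grad} and Lemma \ref{lem:B}(1), the maps $v\mapsto F(U+v)\in\R$ and $v\mapsto\nabla F(U+v)\in\mathcal B$ are real analytic near $0\in\mathcal B$.

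The analytic implicit function theorem gives an analytic map $\psi$, from a neighborhood of $0$ in $\mathcal N$ to $\mathcal B\cap\mathcal N^\perp$, such that
\[
 \psi(0)=0,\qquad \Pi\,\nabla F\big(U+z+\psi(z)\big)=0 .
\]
The function $f(z)=F(U+z+\psi(z))$ is nonnegative and real analytic in finitely many variables, and $f(0)=0$. Let $\mathcal Z$ be its zero set. The \L ojasiewicz inequality \cite[Section 6]{BM} gives $\gamma\ge2$ such that $f(z)\ge c\dist(z,\mathcal Z)^\gamma$ near $0$.

Now let $u$ be close to $U$ in $\mathcal H$. Write $u=U+z+\zeta$ with $z\in\mathcal N$ and $\zeta\in\mathcal N^\perp$. Apply Taylor's formula at $U+z+\psi(z)$ in the direction $\zeta-\psi(z)\in\mathcal N^\perp$. The linear term vanishes, and the Hessian is coercive on $\mathcal N^\perp$ near $U$. Thus
\[
 F(u)\ge f(z)+c\|\zeta-\psi(z)\|_{\mathcal H}^2\ge c\dist(z,\mathcal Z)^\gamma+c\|\zeta-\psi(z)\|_{\mathcal H}^2 .
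\]
For $z_0\in\mathcal Z$ we have $U+z_0+\psi(z_0)\in\mathcal E$. Since $\psi$ is Lipschitz near $0$,
\[
 \dist(u,\mathcal E)\le C\dist(z,\mathcal Z)+\|\zeta-\psi(z)\|_{\mathcal H}.
\]
The last two estimates prove the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}

\begin{proof}
Suppose that the theorem fails. Then for each $k\ge2$ there is $u_k$ with
\[
 \|u_k\|_{\mathcal H}=1,\qquad F(u_k)<k^{-1}\dist(u_k,\mathcal E)^k .
\]
Since $0\in\mathcal E$, these distances are at most $1$. So $F(u_k)\to0$.

The maps $u\mapsto u^{w,r}$ are unitary on $\mathcal H$ and preserve $F$ and $\mathcal E$. By Theorem \ref{thm:hom}, we may therefore assume that $u_k$ converges in $\mathcal H$, along a subsequence, to an extremal. Proposition \ref{prop:local} and homogeneity give $F(u_k)\ge c\dist(u_k,\mathcal E)^\gamma$ for large $k$, with fixed $c$ and $\gamma$. This is a contradiction once $k\ge\gamma$ and $k^{-1}\le c$.
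\end{proof}

\end{document}
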